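\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Oq}{\mathcal O_q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\bad}{bad}

\begin{document}
\title{\bf Newton interpolation and the Lusztig\\ automorphism of the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Paul Terwilliger expands the Lusztig automorphism $L$ of the
$q$-Onsager algebra, and its inverse, as locally finite sums of products of
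quantum adjoints. We give a short proof. The partial sums turn out to be
Newton interpolation polynomials for the sequence $q^{2i^2}$ at the points
$q^{2i}+q^{-2i}$, and the theorem follows from this by division with remainder.
The argument is self-contained, and is valid over any field when $q$ is not a
root of unity. It also proves the existence of $L$ and the higher order
$q$-Dolan/Grady relations.
\end{abstract}

\section{Introduction}

We work over an arbitrary field $\F$, with a nonzero scalar $q\in\F$ of infinite
multiplicative order. All algebras are associative and unital.
Write $\N=\{0,1,2,\ldots\}$ and $[3]_q=q^2+1+q^{-2}$.

\begin{definition}
(See \cite{Bas}, \cite[Definition~3.9]{qSerre}.)
The {\it $q$-Onsager algebra} $\Oq$ is presented over $\F$ by two generators
$A,B$ subject to the {\it $q$-Dolan/Grady relations}
\begin{align}
A^3B-[3]_qA^2BA+[3]_qABA^2-BA^3&=(q^2-q^{-2})^2(BA-AB),\label{eq:dg1}\\
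B^3A-[3]_qB^2AB+[3]_qBAB^2-AB^3&=(q^2-q^{-2})^2(AB-BA).\label{eq:dg2}
\end{align}
\end{definition}

\noindent This algebra occurs in the study of tridiagonal pairs \cite{qSerre},
integrable models \cite{Bas}, and quantum symmetric pairs \cite{Kolb}.
Baseilhac and Kolb \cite{BK} discovered its {\it Lusztig automorphism} $L$,
for which
\begin{align}
L(A)&=A,&
L(B)&=B+\frac{qA^2B-(q+q^{-1})ABA+q^{-1}BA^2}{(q-q^{-1})(q^2-q^{-2})},
\label{eq:L}\\
L^{-1}(A)&=A,&
L^{-1}(B)&=B+\frac{q^{-1}A^2B-(q+q^{-1})ABA+qBA^2}{(q-q^{-1})(q^2-q^{-2})}.
\label{eq:Linv}
\end{align}
In their paper the existence of $L$ rests on a computer calculation.
Terwilliger \cite{Ter} proved it by hand, and found a formula for $L^{\pm1}$ on
the whole of $\Oq$; this is Theorem~\ref{thm:main} below. His proof establishes
explicit composition and product rules for the terms of the formula, by two
inductions that draw on fourteen preparatory lemmas \cite[Section~3]{Ter}.
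Automorphisms of this kind have since been constructed for quasi-split
$\imath$quantum groups, using Hall algebras \cite{LW} or quasi $K$-matrices
\cite{Zhang}, and their action on modules is described in \cite{WZ}.
We are not aware of a second proof of Terwilliger's formula.
\medskip

\noindent Our proof has two steps.
(i) We view the partial sums of the formula as polynomials in two commuting
variables, and evaluate them by Newton interpolation. The values are ratios
$g_i/g_j$ (Proposition~\ref{prop:ratio}).
(ii) We show by division with remainder that the identities we need can be tested
on these values (Lemma~\ref{lem:test}).
The multiplicativity of the sum then comes down to
$(g_i/g_j)(g_j/g_k)=g_i/g_k$, and its invertibility to $(g_i/g_j)(g_j/g_i)=1$.
No product rule for quantum adjoints is needed.
\medskip

\noindent Several ingredients come from earlier work. The evaluation in step (i)
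is a case of \cite[Theorem~8.7]{Ter}. There it is deduced from the main theorem,
although by \cite[Note~8.8]{Ter} it was found first and suggested that theorem.
Related one-sided expansions are obtained in \cite[Section~3]{Twist} from the
$q$-Chu/Vandermonde sum; see \cite{IS} for Taylor expansions in Askey--Wilson
bases. Up to scalars, our polynomials $b_n$ and their zeros appear in Baseilhac
and Vu \cite[Section~2]{BV}, who use them to prove the higher order
$q$-Dolan/Grady relations for tridiagonal pairs. Polynomials in two variables
also encode deformed Serre relations in \cite{CKY}. The division argument in
step (ii) is that of Alon's Combinatorial Nullstellensatz
\cite[Theorem~1.1]{Alon}, with one variable kept as a parameter.
Our contribution is to prove the evaluation directly, and to show that it implies
the theorem in the algebra itself. None of the results just cited is assumed below.

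\section{Statement of the main result}

Consider an $\F$-algebra $\cA$ with a distinguished element $A$, and let $I$ be
the identity map of $\cA$. The {\it quantum adjoints} of $A$ are the linear maps
\[
\ad_rA:\cA\to\cA,\qquad X\mapsto q^rAX-q^{-r}XA\qquad\qquad(r\in\Z),
\]
and $\ad A$ stands for $\ad_0A$. As in \cite{Ter}, for $n\geq1$ put
\[
(\bad A)_n=\frac{\ad A}{q-q^{-1}}\prod_{r=1}^{n-1}
\frac{(q^{2r}-q^{-2r})^2I+(\ad_rA)(\ad_{-r}A)}
{(q^{2r}-q^{-2r})(q^{2r+1}-q^{-2r-1})},
\]
and form the sums
\begin{equation}\label{eq:S}
S=I+\sum_{n=1}^\infty(\bad A)_n\frac{\ad_nA}{q^{2n}-q^{-2n}},
\qquad
S'=I+\sum_{n=1}^\infty(\bad A)_n\frac{\ad_{-n}A}{q^{2n}-q^{-2n}}.
\end{equation}

\begin{theorem}\label{thm:main}
{\rm (See \cite[Theorem~2.1]{Ter}.)}
Take $\cA=\Oq$, with $A$ its first generator.
\begin{enumerate}
\item[\rm(i)] Each $X\in\Oq$ satisfies $(\bad A)_n(X)=0$ for all sufficiently
large $n$. Thus $S$ and $S'$ are well-defined linear maps on $\Oq$.
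\item[\rm(ii)] An automorphism $L$ of $\Oq$ satisfying \eqref{eq:L},
\eqref{eq:Linv} exists, and it is given by $L=S$ and $L^{-1}=S'$.
\end{enumerate}
\end{theorem}

\noindent Section~3 is a calculation with polynomials. In Section~4 we use it to
show that, for any $\cA$, the elements killed by some $(\bad A)_n$ form a
subalgebra on which $S,S'$ are mutually inverse automorphisms.
In Section~5 we specialize to $\Oq$.

\section{Some polynomials in two variables}

Abbreviate $\{n\}=q^n-q^{-n}$; this is nonzero for $n\neq0$. For $n\in\N$ write
$\{n\}!=\{1\}\{2\}\cdots\{n\}$, with $\{0\}!=1$.
The letters $x,y,z$ denote commuting indeterminates.

\begin{definition}\label{def:bs}
In $\F[x,y]$ put
\begin{align*}
b_n(x,y)&=\frac{x-y}{\{2n-1\}!}\prod_{r=1}^{n-1}
\Bigl(\{2r\}^2+(q^rx-q^{-r}y)(q^{-r}x-q^ry)\Bigr)&&(n\geq1),\\
s_n(x,y)&=1+\sum_{r=1}^nb_r(x,y)\,\frac{q^rx-q^{-r}y}{\{2r\}}&&(n\geq0).
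\end{align*}
For $i\in\Z$ put
\[
\theta_i=q^{2i}+q^{-2i},\qquad\qquad g_i=q^{2i^2}.
\]
\end{definition}

\noindent Observe that $b_n(y,x)=-b_n(x,y)$. Also
\begin{equation}\label{eq:diff}
\theta_i-\theta_j=\{i+j\}\{i-j\},
\end{equation}
so $\theta_0,\theta_1,\theta_2,\ldots$ are distinct.

\begin{lemma}\label{lem:roots}
For $n\geq1$ and $j\in\Z$,
\[
b_n(x,\theta_j)=\frac{1}{\{2n-1\}!}\prod_{i=j-n+1}^{j+n-1}(x-\theta_i).
\]
In particular $b_n(\theta_i,\theta_j)=0$ whenever $|i-j|<n$.
\end{lemma}
\begin{proof}
The $r$th factor in the product defining $b_n$ is $x^2-\theta_rxy+y^2+\{2r\}^2$.
At $y=\theta_j$ it equals $(x-\theta_{j-r})(x-\theta_{j+r})$, because
$\theta_{j-r}+\theta_{j+r}=\theta_r\theta_j$ and
$\theta_{j-r}\theta_{j+r}=\theta_{2j}+\theta_{2r}=\theta_j^2+\{2r\}^2$.
\end{proof}

\noindent To evaluate $s_n$ we interpolate. For $0\leq k\leq\ell$ let
$P_{k,\ell}\in\F[x]$ be the unique polynomial of degree at most $\ell-k$ with
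$P_{k,\ell}(\theta_i)=g_i$ for $k\leq i\leq\ell$. Let $c_{k,\ell}$ be its
coefficient of $x^{\ell-k}$.

\begin{lemma}\label{lem:lead}
For $0\leq k\leq\ell$,
\[
c_{k,\ell}=\frac{q^{e(k,\ell)}}{\{\ell-k\}!},
\qquad\text{where}\quad e(k,\ell)=\binom{k+\ell}{2}+\ell.
\]
\end{lemma}
\begin{proof}
We induct on $\ell-k$. The case $k=\ell$ holds since $e(k,k)=2k^2$. For $k<\ell$,
\[
(\theta_\ell-\theta_k)P_{k,\ell}=(x-\theta_k)P_{k+1,\ell}-(x-\theta_\ell)P_{k,\ell-1},
\]
as both sides have degree at most $\ell-k$ and agree at
$\theta_k,\ldots,\theta_\ell$. Compare the coefficients of $x^{\ell-k}$.
Since $e(k+1,\ell)=e(k,\ell)+(k+\ell)$ and $e(k,\ell-1)=e(k,\ell)-(k+\ell)$,
we get
\[
(\theta_\ell-\theta_k)\,c_{k,\ell}=c_{k+1,\ell}-c_{k,\ell-1}
=\frac{q^{e(k,\ell)}\{k+\ell\}}{\{\ell-k-1\}!}.
\]
Now divide by $\theta_\ell-\theta_k$, using \eqref{eq:diff}.
\end{proof}

\begin{proposition}\label{prop:ratio}
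For integers $i,j,n$ with $|i-j|\leq n\leq j$,
\[
s_n(\theta_i,\theta_j)=g_i/g_j.
\]
\end{proposition}
\begin{proof}
We build $P_{j-n,j+n}$ by Newton's method, adjoining the nodes in the order
$\theta_j,\theta_{j+1},\theta_{j-1},\theta_{j+2},\theta_{j-2},\ldots$\,.
For $1\leq r\leq n$, Lemma~\ref{lem:lead} gives
\[
c_{j-r+1,j+r}=\frac{g_j\,q^{2j+r}}{\{2r-1\}!},\qquad\qquad
c_{j-r,j+r}=\frac{g_j\,q^r}{\{2r\}!}.
\]
Hence by Lemma~\ref{lem:roots},
\begin{align*}
P_{j-r+1,j+r}-P_{j-r+1,j+r-1}&=g_j\,b_r(x,\theta_j)\,q^{2j+r},\\
P_{j-r,j+r}-P_{j-r+1,j+r}&=g_j\,b_r(x,\theta_j)\,\frac{q^r(x-\theta_{j+r})}{\{2r\}}.
\end{align*}
Indeed, in each line the two sides have the same leading term, of degree $2r-1$
(resp.\ $2r$), and both vanish at the $2r-1$ (resp.\ $2r$) nodes of the
subtracted polynomial. Add the two lines. Since
$q^r\theta_{j+r}-q^{2j+r}\{2r\}=q^{-r}\theta_j$, the result is
\[
P_{j-r,j+r}-P_{j-r+1,j+r-1}=g_j\,b_r(x,\theta_j)\,\frac{q^rx-q^{-r}\theta_j}{\{2r\}}.
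\]
Summing over $r$ and using $P_{j,j}=g_j$, we find that
$P_{j-n,j+n}=g_j\,s_n(x,\theta_j)$. Finally set $x=\theta_i$.
\end{proof}

\section{The automorphism $S$ of $\cA^\vee$}

In this section $\cA$ is any $\F$-algebra and $A$ is any element of $\cA$.
Left and right multiplication by $A$ commute, so $\cA$ is an $\F[x,y]$-module with
\[
x\cdot X=AX,\qquad\qquad y\cdot X=XA\qquad\qquad(X\in\cA).
\]
The polynomial $q^rx-q^{-r}y$ acts as $\ad_rA$, and so $b_n$ acts as $(\bad A)_n$.

\begin{definition}
(See \cite[Section~4]{Ter}.) Put
\[
\cA^{(n)}=\{X\in\cA\mid b_{n+1}\cdot X=0\}\quad(n\in\N),
\qquad\qquad\cA^\vee=\bigcup_{n\in\N}\cA^{(n)}.
\]
\end{definition}

\noindent Each $\cA^{(n)}$ is an $\F[x,y]$-submodule of $\cA$. Since $b_{n+1}$
divides $b_r$ for $r>n$, these submodules increase with $n$, and on $\cA^{(n)}$
the terms of \eqref{eq:S} with index greater than $n$ vanish.
Recalling that $b_r(y,x)=-b_r(x,y)$, we obtain
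\begin{equation}\label{eq:Ss}
S(X)=s_n(x,y)\cdot X,\qquad S'(X)=s_n(y,x)\cdot X\qquad\qquad(X\in\cA^{(n)}).
\end{equation}
In particular $S,S'$ are linear maps on $\cA^\vee$ that preserve each $\cA^{(n)}$.
\medskip

\noindent To handle a product we use a third variable. Given $X,Y\in\cA$, define
a linear map
\[
\Phi_{X,Y}:\F[x,y,z]\to\cA,\qquad
x^\alpha y^\beta z^\gamma\mapsto A^\alpha XA^\beta YA^\gamma.
\]
For $u,v\in\F[x,y]$ we have
\begin{equation}\label{eq:Phi}
\Phi_{X,Y}\bigl(u(x,z)\bigr)=u\cdot(XY),\qquad
\Phi_{X,Y}\bigl(u(x,y)\,v(y,z)\bigr)=(u\cdot X)(v\cdot Y),
\end{equation}
as one sees by taking $u,v$ to be monomials.

\begin{lemma}\label{lem:test}
Let $X\in\cA^{(m)}$, $Y\in\cA^{(n)}$ and $f\in\F[x,y,z]$. Suppose that for every
sufficiently large integer $j$,
\begin{equation}\label{eq:grid}
f(\theta_i,\theta_j,\theta_k)=0\qquad\text{whenever}\quad
|i-j|\leq m\quad\text{and}\quad|j-k|\leq n.
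\end{equation}
Then $\Phi_{X,Y}(f)=0$.
\end{lemma}
\begin{proof}
As a polynomial in $x$, $b_{m+1}(x,y)$ has degree $2m+1$ and its leading
coefficient is a nonzero scalar. The same holds for $b_{n+1}(y,z)$ as a
polynomial in $z$, with degree $2n+1$. Divide $f$ by the first polynomial, and
divide the remainder by the second, which does not involve $x$. This gives
$f_1,f_2,h\in\F[x,y,z]$ with
\[
f=f_1\,b_{m+1}(x,y)+f_2\,b_{n+1}(y,z)+h,\qquad
\deg_xh\leq2m,\quad\deg_zh\leq2n.
\]
Let $j$ be large. By \eqref{eq:grid} and Lemma~\ref{lem:roots}, the polynomial
$h(x,\theta_j,z)$ vanishes on a grid formed by $2m+1$ distinct values of $x$ and
$2n+1$ distinct values of $z$. By the degree bounds it is zero. So each
coefficient of $h$, viewed as a polynomial in $x,z$ over $\F[y]$, has infinitely
many roots. Therefore $h=0$.

It remains to note that $\Phi_{X,Y}$ kills every multiple of $b_{m+1}(x,y)$ or
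$b_{n+1}(y,z)$. Indeed it sends their products with $x^\alpha y^\beta z^\gamma$ to
\[
A^\alpha(b_{m+1}\cdot X)A^\beta YA^\gamma=0
\qquad\text{and}\qquad
A^\alpha XA^\beta(b_{n+1}\cdot Y)A^\gamma=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
For $X\in\cA^{(m)}$ and $Y\in\cA^{(n)}$,
\begin{enumerate}
\item[\rm(i)] $XY\in\cA^{(m+n)}$;
\item[\rm(ii)] $S(XY)=S(X)S(Y)$;
\item[\rm(iii)] $S(S'(X))=X=S'(S(X))$.
\end{enumerate}
Consequently $\cA^\vee$ is a subalgebra of $\cA$, and $S$ is an automorphism of
$\cA^\vee$ with inverse $S'$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:test} three times. Let $j\geq2(m+n)$, $|i-j|\leq m$ and
$|j-k|\leq n$. Then $|i-k|\leq m+n$ and $i,j,k\geq m+n$, so
Proposition~\ref{prop:ratio} applies to the evaluations in (ii) and (iii).
\smallskip

\noindent(i) Take $f=b_{m+n+1}(x,z)$. It vanishes at
$(\theta_i,\theta_j,\theta_k)$ by Lemma~\ref{lem:roots}. Hence
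$b_{m+n+1}\cdot(XY)=\Phi_{X,Y}(f)=0$.
\smallskip

\noindent(ii) Take $f=s_{m+n}(x,z)-s_m(x,y)\,s_n(y,z)$. Then
\[
f(\theta_i,\theta_j,\theta_k)=\frac{g_i}{g_k}-\frac{g_i}{g_j}\,\frac{g_j}{g_k}=0.
\]
By (i), \eqref{eq:Ss} and \eqref{eq:Phi}, we get
$S(XY)-S(X)S(Y)=\Phi_{X,Y}(f)=0$.
\smallskip

\noindent(iii) Take $Y=1\in\cA^{(0)}$ and $f=s_m(x,y)\,s_m(y,x)-1$. Then
\[
f(\theta_i,\theta_j,\theta_k)=\frac{g_i}{g_j}\,\frac{g_j}{g_i}-1=0,
\]
so $f\cdot X=\Phi_{X,1}(f)=0$. By \eqref{eq:Ss}, both $S(S'(X))-X$ and
$S'(S(X))-X$ are equal to $f\cdot X$.
\smallskip

\noindent The last assertion follows from (i)--(iii), since $1\in\cA^{(0)}$ and
$S(1)=1$.
\end{proof}

\noindent In the language of \cite{Ter}, the algebra $\cA$ is {\it $A$-standard}
when $\cA^\vee=\cA$. Thus Theorem~\ref{thm:general} includes the general results
\cite[Proposition~4.13, Theorem~5.4]{Ter}.

\section{The Lusztig automorphism and the higher order relations}

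\begin{proof}[Proof of Theorem~\ref{thm:main}]
Definition~\ref{def:bs} gives $\{1\}\,b_1=x-y$, $s_0=1$, and
\begin{align*}
\{3\}!\,b_2&=x^3-[3]_qx^2y+[3]_qxy^2-y^3+(q^2-q^{-2})^2(x-y),\\
s_1&=1+\frac{qx^2-(q+q^{-1})xy+q^{-1}y^2}{(q-q^{-1})(q^2-q^{-2})}.
\end{align*}
So $A\in\Oq^{(0)}$, and relation \eqref{eq:dg1} says that $B\in\Oq^{(1)}$.
By Theorem~\ref{thm:general}, $\Oq^\vee$ is a subalgebra. It contains both
generators, so it equals $\Oq$. This proves (i).

By the same theorem, $S$ is an automorphism of $\Oq$ with inverse $S'$.
Apply \eqref{eq:Ss} to $A$ with $n=0$ and to $B$ with $n=1$. We find that $S$ and
$S'$ act on the generators as in \eqref{eq:L} and \eqref{eq:Linv}, respectively.
An automorphism is determined by its values on generators, so (ii) follows.
\end{proof}

\noindent We also recover the higher order $q$-Dolan/Grady relations, which were
conjectured in \cite{BV} and first proved in \cite[Theorem~6.1]{Ter}.
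Their counterparts for $\imath$quantum groups are treated in \cite{CLW,Car}.

\begin{corollary}
If elements $A,B$ of an $\F$-algebra $\cA$ satisfy \eqref{eq:dg1}, then
\[
(\bad A)_{r+1}(B^r)=0\qquad\qquad(r\geq1).
\]
\end{corollary}
\begin{proof}
As above $B\in\cA^{(1)}$, so $B^r\in\cA^{(r)}$ by Theorem~\ref{thm:general}(i).
\end{proof}

\begin{note}
The proof has a simple matrix picture. Suppose that $A$ is diagonal with entries
$\theta_i$. Then $u\in\F[x,y]$ acts on a matrix by multiplying its $(i,j)$-entry
by $u(\theta_i,\theta_j)$. So $\cA^{(n)}$ corresponds to the matrices supported
within distance $n$ of the diagonal, and $S$ corresponds to conjugation by the
diagonal matrix with entries $g_i$. On finite-dimensional modules this
description of $L$ is \cite[Theorem~8.6]{Ter}, and conjugation by a Gaussian is
familiar from double affine Hecke algebras \cite{Che}. Lemma~\ref{lem:test} is
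what allows us to compute as if $A$ were such a matrix, in any algebra.
\end{note}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon. Combinatorial Nullstellensatz.
{\it Combin. Probab. Comput.} 8 (1999) 7--29.

\bibitem{Bas}
P.~Baseilhac. Deformed Dolan-Grady relations in quantum integrable models.
{\it Nuclear Phys. B} 709 (2005) 491--521.

\bibitem{BK}
P.~Baseilhac and S.~Kolb. Braid group action and root vectors for the
$q$-Onsager algebra. {\it Transform. Groups} 25 (2020) 363--389;
{\tt arXiv:1706.08747}.

\bibitem{BV}
P.~Baseilhac and T.~T.~Vu. Analogues of Lusztig's higher order relations for the
$q$-Onsager algebra. {\it J. Math. Phys.} 55 (2014) 081707;
{\tt arXiv:1312.3433}.

\bibitem{Car}
Z.~Carlini. A new approach to the $\imath$Serre and Serre-Lusztig relations for
$\imath$quantum groups. {\tt arXiv:2301.00941}.

\bibitem{CKY}
W.~R.~Casper, S.~Kolb, and M.~Yakimov. Bivariate continuous $q$-Hermite
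polynomials and deformed quantum Serre relations. {\tt arXiv:2002.07895}.

\bibitem{CLW}
X.~Chen, M.~Lu, and W.~Wang. Serre-Lusztig relations for $\imath$quantum groups.
{\tt arXiv:2001.03818}.

\bibitem{Che}
I.~Cherednik. {\it Double Affine Hecke Algebras}.
Cambridge University Press, 2005.

\bibitem{IS}
M.~E.~H.~Ismail and D.~Stanton. Applications of $q$-Taylor theorems.
{\it J. Comput. Appl. Math.} 153 (2003) 259--272.

\bibitem{Kolb}
S.~Kolb. Quantum symmetric Kac-Moody pairs.
{\it Adv. Math.} 267 (2014) 395--469.

\bibitem{LW}
M.~Lu and W.~Wang. Braid group symmetries on quasi-split $\imath$quantum groups
via $\imath$Hall algebras. {\it Selecta Math.} 28 (2022);
{\tt arXiv:2107.06023}.

\bibitem{qSerre}
P.~Terwilliger. Two relations that generalize the $q$-Serre relations and the
Dolan-Grady relations. In {\it Physics and Combinatorics 1999 (Nagoya)},
World Scientific, 2001, 377--398.

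\bibitem{Ter}
P.~Terwilliger. The Lusztig automorphism of the $q$-Onsager algebra.
{\it J. Algebra} 506 (2018) 56--75; {\tt arXiv:1706.05546}.

\bibitem{Twist}
P.~Terwilliger. Twisting finite-dimensional modules for the $q$-Onsager algebra
$\mathcal O_q$ via the Lusztig automorphism. {\tt arXiv:2005.00457}.

\bibitem{WZ}
W.~Wang and W.~Zhang. Relative braid group symmetries on modified
$\imath$quantum groups and their modules. {\tt arXiv:2508.12041}.

\bibitem{Zhang}
W.~Zhang. Relative braid group symmetries on $\imath$quantum groups of
Kac-Moody type. {\tt arXiv:2209.12860}.

\end{thebibliography}

\end{document}
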